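\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\ls{\lesssim}
\def\p{\partial}
\def\eps{\varepsilon}
\def\d{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^2}
\def\e{\mathbf{e}}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}
\def\HH{\mathcal{H}}
\def\U{\mathcal{U}}
\def\Rot{\mathsf{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}

\begin{document}

\title[SOH-NS models: short proofs]{Coupled Self-Organized Hydrodynamics and Navier-Stokes models: a short proof of local well-posedness and of the uniform remainder bound}
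\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Luo and Zhang stated two theorems on self-organized hydrodynamics coupled with the Navier-Stokes equations (SOH-NS): local well-posedness, and the limit from the kinetic-fluid model (SOK-NS) with a remainder of order $\sqrt\eps$. We treat both with one linear energy estimate and one fixed point lemma. The main device is a rotation of the orientation variable, after which the singular operator commutes with every derivative in the energy. We obtain the first theorem in full. For the second we obtain the solvability of the remainder system, uniqueness and the uniform bound, under weaker hypotheses. Its remaining assertion, that SOK-NS itself has a solution whose remainder carries no mass and no current, is false. We give a counterexample, and we show that deleting this constraint does not repair the statement.
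\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
In the Vicsek model \cite{V}, particles move at constant speed and turn towards the mean direction of their neighbors. Degond and Motsch \cite{DM} formally derived its macroscopic limit, the self-organized hydrodynamics, and local solutions were constructed in \cite{DLMP}. Degond, Merino-Aceituno, Vergnet and Yu \cite{DMVY} extended the derivation to swimmers in a viscous fluid.

Jiang, Xiong and Zhang \cite{JXZ} studied the limit without fluid by a Hilbert expansion in the manner of Caflisch \cite{C}. They worked with distributions whose current equals that of the limit, which freezes the alignment force. The closest work to ours is that of Jiang, Luo and Zhang \cite{JLZ}, who treat the coupled system in a similar class. Their main results are local well-posedness (Theorem 1.1 there) and the hydrodynamic limit (Theorem 1.3 there). We refer throughout to the arXiv version of December 2017. The later journal version uses an expansion based on generalized collision invariants, and we make no claim about its statements.

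Our purpose is to replace the proofs in \cite{JLZ} by a short argument. We recover every assertion of the two theorems except one existence clause, which we disprove. No result of \cite{JLZ} or \cite{JXZ} is used.

\subsection{The SOH-NS model}
The density $\rho$, the direction $\Omega\in\Sp$ and the fluid velocity $v$ satisfy, for $x\in\R^3$,
\begin{equation}\label{SOH}
\begin{cases}
\p_t\rho+\nabla_x\cdot(\rho U)=0,\\
\rho(\p_t+V\cdot\nabla_x)\Omega+\frac a\kappa P_{\Omega^\perp}\nabla_x\rho
=\gamma P_{\Omega^\perp}\Delta_x(\rho\Omega)+\rho P_{\Omega^\perp}\big(\widetilde\lambda S(v)+A(v)\big)\Omega,\\
Re\,(\p_tv+v\cdot\nabla_xv)+\nabla_xp=\Delta_xv-b\nabla_x\cdot(\rho\mathcal Q(\Omega)),\qquad \nabla_x\cdot v=0.
\end{cases}
\end{equation}
Here $S(v)$ and $A(v)$ are the symmetric and antisymmetric parts of $\nabla_xv$, and
\[
U=ac_1\Omega+v,\quad V=ac_2\Omega+v,\quad P_{\Omega^\perp}=\mathrm{Id}-\Omega\otimes\Omega,\quad
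\mathcal Q(\Omega)=c_4\big(\Omega\otimes\Omega-\tfrac13\mathrm{Id}\big).
\]
The constants $a,\kappa,\gamma,Re$ are positive, and $c_1,c_4$ are fixed by \eqref{moments} below. The values of $b,c_2,\widetilde\lambda$ play no role. As in \cite{JLZ}, we use the stereographic chart
\[
\Sigma(z)=\Big(\frac{2\phi}W,\frac{2\psi}W,1-\frac2W\Big),\qquad z=(\phi,\psi),\quad W=1+|z|^2,\quad \e:=\Sigma(0).
\]
The indices $s$ and $m$ are integers, and initial velocities are divergence free.

\begin{theorem}[Local well-posedness]\label{thm1}
Let $s\ge3$ and $\ln\rho^{in},z^{in},v^{in}\in H^s(\R^3)$. There is $T>0$ such that \eqref{SOH} has a unique solution $(\rho,\Sigma(z),v)$ with data $(\rho^{in},\Sigma(z^{in}),v^{in})$ and
\[
\ln\rho\in L^\infty(0,T;H^s),\qquad z,v\in L^\infty(0,T;H^s)\cap L^2(0,T;H^{s+1}).
\]
The time $T$, and a bound for the solution in these spaces, depend only on $s$, the coefficients and the norms of the data.
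\end{theorem}

\subsection{The hydrodynamic limit from the SOK-NS model}
For a distribution $f(t,x,\omega)$, $\omega\in\Sp$, put
\[
j_f=\int\omega f\d\omega,\quad \Omega_f=\frac{j_f}{|j_f|},\quad
F_f=\frac{\nu k_0}{|j_f|}P_{\Omega_f^\perp}\Delta_xj_f,\quad
Q_f=\int\big(\omega\otimes\omega-\tfrac13\mathrm{Id}\big)f\d\omega .
\]
Let $\nu,D,k_0>0$, $\kappa=\nu/D$ and $B(v)=\lambda S(v)+A(v)$. The SOK-NS system is
\begin{equation}\label{SOK}
\begin{cases}
\p_tf+(v+a\omega)\cdot\nabla_xf+\nabla_\omega\cdot\big(P_{\omega^\perp}(F_f+B(v)\omega)f\big)=\frac D\eps\mathcal L_{\Omega_f}f,\\
Re\,(\p_tv+v\cdot\nabla_xv)+\nabla_xp=\Delta_xv-b\nabla_x\cdot Q_f,\qquad\nabla_x\cdot v=0.
\end{cases}
\end{equation}
Here $\mathcal L_\Omega f=\nabla_\omega\cdot(M_\Omega\nabla_\omega(f/M_\Omega))$, and $M_\Omega$ is the probability density proportional to $\exp(\kappa\,\omega\cdot\Omega)$. Its moments are
\begin{equation}\label{moments}
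j_{M_\Omega}=c_1\Omega\quad(c_1>0),\qquad Q_{M_\Omega}=\mathcal Q(\Omega).
\end{equation}

Given a solution $(\rho_0,\Omega_0,v_0)$ of \eqref{SOH}, the ansatz of \cite{JLZ} is
\begin{equation}\label{ansatz}
f=f_0+\sqrt\eps f_R,\qquad v=v_0+\sqrt\eps\,v_R,\qquad f_0=\rho_0M_{\Omega_0},
\end{equation}
with $f_R(t,x,\cdot)$ required to lie in
\[
\Phi_0=\Big\{Y\in L^1(\Sp):\ \int Y\d\omega=0,\ \int\omega Y\d\omega=0\Big\}.
\]
If $j_{f_R}=0$, then $\Omega_f=\Omega_0$ and $F_f=F_{f_0}$. For such $f_R$, substitution shows that \eqref{SOK} is equivalent to
\begin{equation}\label{rem}
\begin{cases}
(\p_t+\mathcal K)f_R+\mathcal J_{v_R}(f_0+\sqrt\eps f_R)=\frac D\eps\mathcal L_{\Omega_0}f_R-\frac1{\sqrt\eps}(\p_t+\mathcal K)f_0,\\
Re\,\big(\p_tv_R+\nabla_x\cdot(v_0\otimes v_R+v_R\otimes v_0+\sqrt\eps\,v_R\otimes v_R)\big)+\nabla_xp_R\\
\hspace*{4.5cm}=\Delta_xv_R-b\nabla_x\cdot Q_{f_R},\qquad\nabla_x\cdot v_R=0,
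\end{cases}
\end{equation}
where
\begin{align*}
\mathcal Kf&=(v_0+a\omega)\cdot\nabla_xf+\nabla_\omega\cdot\big(P_{\omega^\perp}(F_{f_0}+B(v_0)\omega)f\big),\\
\mathcal J_wf&=w\cdot\nabla_xf+\nabla_\omega\cdot\big(P_{\omega^\perp}B(w)\omega\,f\big).
\end{align*}
This is the remainder system studied in \cite[Sections 4--5]{JLZ}. It is printed there without the factor $D$, and our proof allows any positive constant in that place.

\begin{theorem}[Uniform remainder bound]\label{thm2}
Let $s\ge2$ and $m\ge s+1$. Let $(\rho_0,\Omega_0,v_0)$ be the solution on $[0,T]$ given by Theorem \ref{thm1} for $H^m$ data. For every $K$ there are $\eps_0,C>0$ such that the following holds whenever
\[
0<\eps<\eps_0,\qquad \|f_R^{in}\|_{H^s_{x,\omega}}+\|v_R^{in}\|_{H^s_x}\le K .
\]
\begin{enumerate}
\item System \eqref{rem} has a unique solution in $L^\infty(0,T;H^s_{x,\omega}\times H^s_x)$ with these data, and
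\begin{equation}\label{bound}
\|f_R(t)\|_{H^s_{x,\omega}}+\|v_R(t)\|_{H^s_x}\le C,\qquad 0\le t\le T.
\end{equation}
\item System \eqref{SOK} has at most one solution of the form \eqref{ansatz} with these data, this regularity and $f_R\in\Phi_0$. Such a solution satisfies \eqref{bound}. It exists if and only if the solution in {\rm(1)} stays in $\Phi_0$.
\end{enumerate}
\end{theorem}

Theorem 1.3 of \cite{JLZ} assumes $m>s+4$, and asserts in addition that the solution in (2) always exists. The argument given there solves \eqref{rem} and does not check that $\Phi_0$ is preserved. \emph{We do not prove that assertion, because it is false}, with or without the constraint.

\begin{proposition}\label{prop}
Let $s\ge2$, take the constant solution $(\rho_0,\Omega_0,v_0)=(1,\e,0)$, and write $M=M_\e$. Consider solutions of \eqref{SOK} with $(f-M,v)\in L^\infty(0,T;H^s_{x,\omega}\times H^s_x)$.
\begin{enumerate}
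\item There is $v_R^{in}\in C_c^\infty$ such that, for $f_R^{in}=0$ and any $\eps,T>0$, no solution has $f_R\in\Phi_0$.
\item There is $\eta>0$ with the following property. For all $\eps,T,\delta>0$ there is a smooth $f^{in}>0$, with $f^{in}-M\in\Phi_0$ and $\|f^{in}-M\|_{H^s_{x,\omega}}\le\delta$, such that no solution with data $(f^{in},0)$ satisfies
\begin{equation}\label{eta}
\|f(t)-M\|_{H^s_{x,\omega}}+\|v(t)\|_{H^s_x}\le\eta,\qquad 0\le t\le T .
\end{equation}
\end{enumerate}
\end{proposition}

Part (2) with $\delta=\sqrt\eps$ rules out \eqref{bound} for unconstrained solutions of \eqref{SOK} as soon as $C\sqrt\eps\le\eta$. The proposition is not used in the proofs of the theorems.

\begin{remark}\rm
Three observations account for the simplification.

First, we rotate $\omega$ so that $\Omega_0(t,x)$ becomes the fixed vector $\e$. Then $\mathcal L_{\Omega_0}$ becomes a fixed self-adjoint operator, whose powers we use to measure regularity in $\omega$. No commutator of size $1/\eps$ occurs. This removes the separate spatial and mixed estimates of \cite{JLZ}, and the hierarchy of weights that combines them.

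Second, the Poincar\'e inequality is needed only against the singular source, which has zero mass by the continuity equation. No constraint on $f_R$ is required.

Third, once the transported unknown is eliminated, both \eqref{SOH} and \eqref{rem} are heat equations whose source loses one derivative and depends only on the past. The form of that source is irrelevant. One iteration gives existence, uniqueness and the bound on all of $[0,T]$, with no continuation argument.

The ingredients have precedents. Norms built from powers of the collision operator appear in \cite{DFL} and are recalled in \cite{JXZ}. The rotation is the spherical analogue of centering the velocity at its local mean in gas dynamics. Iteration with a bound in a high norm and contraction in a low norm is classical \cite{M}, and is also used in \cite{JLZ}.
\end{remark}

Section \ref{s2} contains the two lemmas. Sections \ref{s3} and \ref{s4} deduce Theorems \ref{thm1} and \ref{thm2}, and Section \ref{s5} proves Proposition \ref{prop}.

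\medskip\noindent{\bf Notations.}
We write $\|\cdot\|_k$ for the $H^k$ norm on $\R^3$ or on $\R^3\times\Sp$, and $L^p_tH^k$ for $L^p(0,t;H^k)$. Equations hold in the sense of distributions, and the pressure is eliminated by the Leray projector $\mathbb P$. We use the standard product and composition inequalities on $\R^3$ (see \cite[Chapter 2]{BCD}):
\begin{gather}
\|uv\|_0\ls\|u\|_p\|v\|_q\qquad(p,q\ge0,\ p+q\ge2),\label{prod0}\\
\|uv\|_k\ls\|u\|_p\|v\|_k\qquad(p>\tfrac32,\ |k|\le p),\label{prod}\\
\|G(u)\|_k\le C(\|u\|_{L^\infty})\|u\|_k\qquad(G\text{ smooth},\ G(0)=0,\ k\ge0).\label{moser}
\end{gather}

\section{A Priori Estimates for Two Model Problems}\label{s2}

Throughout this section $s\ge2$.

\subsection{A heat equation with memory}
Let $X^k=L^\infty_TH^k\cap L^2_TH^{k+1}$ and
\[
[w]_{k,t}^2=\|w\|^2_{L^\infty_tH^k}+\|w\|^2_{L^2_tH^{k+1}} .
\]
Let $\Lambda$ be a constant positive diagonal matrix. The solution of $\p_tw-\Lambda\Delta_xw=H$, $w(0)=w^{in}$, obeys the usual energy estimate
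\begin{equation}\label{heat}
[w]_{k,t}^2\le C_*\Big(\|w^{in}\|_k^2+\int_0^t\|H\|_{k-1}^2\Big),\qquad 0\le k\le s,\quad t\le T,
\end{equation}
where $C_*$ depends only on $\Lambda$, $s$ and an upper bound for $T$.

\begin{lemma}\label{fix}
Let $w^{in}\in H^s$, let $\HH:X^s\to L^2_TH^{s-1}$, and let $y\ge0$ be a bounded function on $[0,T]$. Assume:
\begin{enumerate}
\item[(a)] on each bounded subset of $X^s$, $\|(\HH(w_1)-\HH(w_2))(t)\|_{-1}\ls[w_1-w_2]_{0,t}$ for a.e.\ $t$;
\item[(b)] if $[w]_{s,t}^2\le y(t)$ for all $t$, then $C_*\big(\|w^{in}\|_s^2+\int_0^t\|\HH(w)\|_{s-1}^2\big)\le y(t)$ for all $t$.
\end{enumerate}
Then $\p_tw-\Lambda\Delta_xw=\HH(w)$, $w(0)=w^{in}$, has a unique solution in $X^s$, and $[w]_{s,t}^2\le y(t)$.
\end{lemma}

\begin{proof}
The set $\mathcal B=\{w\in X^s:[w]_{s,t}^2\le y(t)\text{ for all }t\}$ is complete for $[\cdot]_{0,T}$, by weak compactness and lower semicontinuity of norms. Let $\Gamma w$ solve the heat equation with source $\HH(w)$ and data $w^{in}$. By \eqref{heat} and (b), $\Gamma$ maps $\mathcal B$ into itself. By \eqref{heat} and (a),
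\[
[\Gamma w_1-\Gamma w_2]_{0,t}^2\le C\int_0^t[w_1-w_2]_{0,\tau}^2\d\tau .
\]
So $\Gamma^n$ has Lipschitz constant at most $((CT)^n/n!)^{1/2}$ on $\mathcal B$, and $\Gamma$ has a fixed point. The same inequality holds for any two solutions in $X^s$, so Gr\"onwall's lemma gives uniqueness.
\end{proof}

\subsection{A linear kinetic equation}
Let $M=M_\e$ and
\[
\A g=-M^{-1}\nabla_\omega\cdot(M\nabla_\omega g),\qquad \bar g=\int gM\d\omega .
\]
The operator $\A$ is elliptic, self-adjoint and nonnegative on $L^2(\Sp,M\d\omega)$. Its spectrum is discrete and its kernel consists of the constants. Define differential operators of order $l$ by $\mathcal D_l=\A^{l/2}$ for even $l$ and $\mathcal D_l=\nabla_\omega\A^{(l-1)/2}$ for odd $l$. Set
\[
(g_1,g_2)_k=\sum_{|\alpha|+l\le k}\iint\mathcal D_l\p_x^\alpha g_1\cdot\mathcal D_l\p_x^\alpha g_2\,M\d\omega\d x .
\]
Since $\mathcal D_l^*\mathcal D_l=\A^l$, elliptic regularity on $\Sp$ shows that this product gives an equivalent norm on $H^k_{x,\omega}$. We use it as $\|\cdot\|_k$. Replacing $\A^l$ by $\A^{l+1}$ and using the spectral gap, we also get
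\begin{equation}\label{gap}
(\A g,g)_k\ge c\big(\|\nabla_\omega g\|_k^2+\|g-\bar g\|_k^2\big).
\end{equation}

Coefficients are measured in $\mathcal C^k=C^s(\Sp;\R\oplus H^k(\R^3))$, where $\R$ stands for the constant functions of $x$. For a first order operator we write
\[
\T=\beta_1\cdot\nabla_x+\beta_2\cdot\nabla_\omega+\beta_3,\qquad
|\T|=\|\beta_1\|_{\mathcal C^{s+1}}+\|\beta_2\|_{\mathcal C^s}+\|\beta_3\|_{\mathcal C^s}.
\]

\begin{lemma}\label{lin}
Let $\sigma\ge1$, $|\T|\in L^2(0,T)$, $g^{in}\in H^s$, $q\in L^1_TH^s$, and $h\in L^2_TH^s$ with $\bar h=0$. Then
\begin{equation}\label{lineq}
\p_tg+\T g+\sigma\A g=\sqrt\sigma\,h+q,\qquad g(0)=g^{in},
\end{equation}
has a unique solution in $L^\infty_TH^s$. For $k=0$ and $k=s$, with $C$ independent of $\sigma$,
\begin{multline}\label{linest}
\|g\|^2_{L^\infty_tH^k}+\sigma\|\nabla_\omega g\|^2_{L^2_tH^k}\\
\le C\exp\Big(C\int_0^t(1+|\T|^2)\Big)\Big(\|g^{in}\|_k^2+\|h\|^2_{L^2_tH^k}+\|q\|^2_{L^1_tH^k}\Big).
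\end{multline}
For $k=0$ this holds for every solution in $L^\infty_TH^2$, assuming only $q\in L^1_TL^2$. If the coefficients and the data do not depend on $\omega$, neither does $g$.
\end{lemma}

\begin{proof}
Let $0\le k\le s$ and $g\in\bigcap_jH^j$. Apply at most $k$ derivatives to a product $\beta g$. A term with $i$ derivatives on $\beta$ has one factor in $L^\infty_\omega(\R\oplus H_x^{s-i})$ and the other in $L^2_\omega H_x^i$. Since $s\ge2$, \eqref{prod0} gives
\begin{equation}\label{mult}
\|\beta g\|_k\ls\|\beta\|_{\mathcal C^s}\|g\|_k .
\end{equation}
Each term of $[\mathcal D_l\p_x^\alpha,\beta_1\cdot\nabla_x]g$, $|\alpha|+l\le k$, has $i\ge1$ derivatives on $\beta_1$. Its factors lie in $L^\infty_\omega(\R\oplus H_x^{s+1-i})$ and $L^2_\omega H_x^{i-1}$, so its $L^2$ norm is $\ls|\T|\|g\|_k$. The remaining part of $(\beta_1\cdot\nabla_xg,g)_k$ is integrated by parts in $x$, using $|\nabla_x\cdot\beta_1|\ls|\T|$. Hence
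\[
|(\T g,g)_k|\ls|\T|\big(\|g\|_k+\|\nabla_\omega g\|_k\big)\|g\|_k .
\]
Also $(h,g)_k=(h,g-\bar g)_k$, because $\bar h=0$. Pair \eqref{lineq} with $g$ and use \eqref{gap}, $\sigma\ge1$ and Young's inequality:
\[
\frac{\mathrm d}{\mathrm dt}\|g\|_k^2+c\sigma\|\nabla_\omega g\|_k^2\le C(1+|\T|^2)\|g\|_k^2+C\|h\|_k^2+2\|q\|_k\|g\|_k .
\]
Gr\"onwall's lemma gives \eqref{linest}.

For existence, let $\Pi_n$ be the spectral projector of $\A-\Delta_x$ on $[0,n]$. It commutes with $\A$, is orthogonal for every $(\cdot,\cdot)_k$, and maps $L^2$ boundedly into every $H^j$. The projection of \eqref{lineq} is a linear ordinary differential equation in the range of $\Pi_n$, and the computation above applies to it unchanged. A weak-$*$ limit of its solutions solves \eqref{lineq} and satisfies \eqref{linest}. This construction preserves independence of $\omega$.

Finally, a solution in $L^\infty_TH^2$ has $\p_tg\in L^1_TL^2$. The computation with $k=0$ therefore applies to it directly, which also gives uniqueness.
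\end{proof}

\section{Local Well-posedness of SOH-NS System}\label{s3}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $r=\ln\rho$, $w=(z,v)$ and $u=(r,w)$. We take $T\le1$.

\step{Step 1. The form of the system.}
For $\Omega=\Sigma(z)$ we have
\begin{align}
\rho^{-1}P_{\Omega^\perp}\Delta_x(\rho\Omega)&=P_{\Omega^\perp}\Delta_x\Omega+2\nabla_xr\cdot\nabla_x\Omega,\label{visc}\\
P_{\Omega^\perp}\Delta_x\Omega&=\Sigma'(z)\Delta_xz+P_{\Omega^\perp}\textstyle\sum_i\Sigma''(z)(\p_iz,\p_iz).\nonumber
\end{align}
Every term of the $\Omega$-equation lies in $\Omega^\perp$, and $\Sigma'(z):\R^2\to\Omega^\perp$ has the smooth inverse $\frac14W^2\Sigma'(z)^\top$. So \eqref{SOH} is equivalent to
\begin{gather}
\p_tr+U\cdot\nabla_xr=-\nabla_x\cdot U,\qquad U=ac_1\Sigma(z)+v,\label{req}\\
\p_tz-\gamma\Delta_xz=G_1(u,\nabla_xu),\qquad \p_tv-Re^{-1}\Delta_xv=\mathbb PG_2(u,\nabla_xu),\label{weq}
\end{gather}
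where $G=(G_1,G_2)$ is smooth and $G(u,0)=0$. The last equation propagates $\nabla_x\cdot v=0$.

\step{Step 2. Elimination of the density.}
Let $[w]_{s,T}\le L$. Below, $C_L$ may depend on $L$ and $\|r^{in}\|_s$, but not on $T$. By \eqref{moser}, $\|U-ac_1\e\|_{L^2_TH^{s+1}}\le C_L$. Apply Lemma \ref{lin} to functions independent of $\omega$. It gives a unique solution $r=r[w]$ of \eqref{req}, with $\|r\|_{L^\infty_TH^s}\le C_L$.

For two such fields $w_1,w_2$, the difference $r_1-r_2$ is transported by $U_1$, with zero data and source
\[
q=-(U_1-U_2)\cdot\nabla_xr_2-\nabla_x\cdot(U_1-U_2),\qquad \|q\|_0\le C_L\|w_1-w_2\|_1 .
\]
Hence $\|(r_1-r_2)(t)\|_0\le C_L[w_1-w_2]_{0,t}$, by \eqref{linest} with $k=0$.

\step{Step 3. The fixed point.}
Let $\HH(w)$ be the right-hand side of \eqref{weq}, evaluated at $u=(r[w],w)$. By the mean value formula and \eqref{moser}, $G(u_1,\nabla_xu_1)-G(u_2,\nabla_xu_2)$ is linear in $u_1-u_2$ and its gradient, with coefficients bounded in $\R\oplus H^2$. By \eqref{prod} with $k=-1$, its $H^{-1}$ norm is at most $C_L\|u_1-u_2\|_0$. With Step 2 this gives (a).

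Since $H^{s-1}\subset L^\infty$, \eqref{moser} also gives $\|\HH(w)(t)\|_{s-1}\le C_L$. Thus (b) holds with
\[
y\equiv L^2:=C_*(\|w^{in}\|_s^2+1),\qquad T=\min(1,C_L^{-2}).
\]
Lemma \ref{fix} yields a unique solution, with $[w]_{s,T}\le L$ and $\|r\|_{L^\infty_TH^s}\le C_L$.
\end{proof}

\section{The Remainder Equation, Uniformly in $\varepsilon$}\label{s4}

We prove Theorem \ref{thm2}. Constants may depend on $s$, $K$, $T$, the coefficients and $(\rho_0,\Omega_0,v_0)$, but not on $\eps$. We assume $\eps\le D$ and put $\sigma=D/\eps$.

\subsection{The rotated frame}
Write $\Omega_0=\Sigma(z)$ and define
\[
\Rot=2n\otimes n-\mathrm{Id},\qquad n=\frac{\Omega_0+\e}{|\Omega_0+\e|}=\frac{(\phi,\psi,-1)}{\sqrt W}.
\]
Then $\Rot$ is a smooth function of $z$, with $\Rot=\Rot^\top=\Rot^{-1}$ and $\Rot\e=\Omega_0$. Since $m\ge s+1$, Theorem \ref{thm1} and \eqref{visc}--\eqref{weq} give
\begin{equation}\label{reg}
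\rho_0,\ \Rot\in\text{const}+L^\infty_TH^{s+1},\qquad v_0\in L^\infty_TH^{s+1},\qquad \p_t\rho_0,\ \p_t\Rot,\ F_{f_0}\in L^2_TH^s .
\end{equation}
Set
\[
(\U f)(t,x,\omega)=f(t,x,\Rot(t,x)\omega)/M(\omega).
\]
Rotations are isometries of $\Sp$, and $M_{\Omega_0}(\Rot\omega)=M(\omega)$. Therefore
\begin{equation}\label{conj}
\U\mathcal L_{\Omega_0}=-\A\U,\qquad \U f_0=\rho_0,\qquad \overline{\U f}=\int f\d\omega .
\end{equation}
For $\p=\p_t$ or $\p_{x_i}$, the chain rule reads
\begin{equation}\label{chain}
\U\nabla_\omega f=\Rot(\nabla_\omega+\kappa P_{\omega^\perp}\e)\,\U f,\qquad
\U\p f=\p\,\U f-(\p\Rot\,\omega)\cdot\U\nabla_\omega f .
\end{equation}
The map $\U$ is bounded on $L^2_{x,\omega}$. By \eqref{chain}, \eqref{mult} and induction on $k$, it is bounded on $H^k_{x,\omega}$ for $k\le s$, uniformly in $t$. So is its inverse $g\mapsto M\,\U(Mg)$.

By \eqref{chain}, there are first order operators $\T_0$ and $\mathcal S_w$ such that
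\[
\U(\p_t+\mathcal K)=(\p_t+\T_0)\,\U,\qquad \U\mathcal J_w=\mathcal S_w\,\U .
\]
Their coefficients $\beta_1$ are $v_0+a\Rot\omega$ and $w$, respectively. Each term of $\beta_2$ and $\beta_3$ is a polynomial in $(\omega,\Rot,v_0)$ times one further factor. For $\T_0$ this factor is an entry of $\p_t\Rot$, $\nabla_x\Rot$, $F_{f_0}$ or $\nabla_xv_0$. For $\mathcal S_w$ it is an entry of $w\cdot\nabla_x\Rot$ or $\nabla_xw$. So \eqref{reg}, \eqref{prod0} and \eqref{prod} give $|\T_0|\in L^2(0,T)$ and
\begin{gather}
|\mathcal S_w|+\|\mathcal S_w\rho_0\|_s\ls\|w\|_{s+1},\label{Shigh}\\
\|\mathcal S_w(\rho_0+g)\|_0\ls\|w\|_1\big(1+\|g\|_2+\|\nabla_\omega g\|_2\big).\label{Slow}
\end{gather}
They also give $h:=-D^{-1/2}(\p_t+\T_0)\rho_0\in L^2_TH^s$. By \eqref{conj}, \eqref{moments} and the continuity equation,
\[
-D^{1/2}\,\bar h=\int(\p_t+\mathcal K)f_0\d\omega=\p_t\rho_0+\nabla_x\cdot\big(\rho_0(v_0+ac_1\Omega_0)\big)=0 .
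\]

In the unknowns $g=\U f_R$ and $w=v_R$, system \eqref{rem} becomes
\begin{gather}
\p_tg+(\T_0+\sqrt\eps\,\mathcal S_w)g+\sigma\A g=\sqrt\sigma\,h-\mathcal S_w\rho_0,\label{geq}\\
\p_tw-\tfrac1{Re}\Delta_xw=-\mathbb P\nabla_x\cdot\big(v_0\otimes w+w\otimes v_0+\sqrt\eps\,w\otimes w+\tfrac b{Re}Q_{\U^{-1}g}\big).\label{veq}
\end{gather}

\subsection{Closing the uniform estimate}
For $w\in X^s$, Lemma \ref{lin} and \eqref{Shigh} give a unique solution $g[w]$ of \eqref{geq} with data $\U f_R^{in}$. Let $\HH(w)$ be the right-hand side of \eqref{veq} with $g=g[w]$. We check the hypotheses of Lemma \ref{fix}.

\step{Step 1. Hypothesis {\rm(a)}.}
Let $w_1,w_2$ lie in a bounded subset of $X^s$, and put $g_i=g[w_i]$. Then $g_1-g_2$ solves \eqref{lineq} with $\T=\T_0+\sqrt\eps\,\mathcal S_{w_1}$, zero data, no singular source, and
\[
q=-\mathcal S_{w_1-w_2}(\rho_0+\sqrt\eps\,g_2).
\]
By \eqref{linest}, $g_2$ and $\nabla_\omega g_2$ are bounded in $L^2_TH^s$. So \eqref{Slow} and the Cauchy-Schwarz inequality give $\|q\|_{L^1_tL^2}\ls[w_1-w_2]_{0,t}$. Using \eqref{linest} with $k=0$, we find
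\[
\|(\HH(w_1)-\HH(w_2))(t)\|_{-1}\ls\|(w_1-w_2)(t)\|_0+\|(g_1-g_2)(t)\|_0\ls[w_1-w_2]_{0,t}.
\]

\step{Step 2. Hypothesis {\rm(b)}.}
Suppose $\eps[w]_{s,T}^2\le1$. By \eqref{Shigh}, the exponential in \eqref{linest} is then bounded by a constant. Hence
\begin{equation}\label{gbound}
\|g[w]\|_{L^\infty_tH^s}^2\ls1+[w]_{s,t}^2 .
\end{equation}
Since $H^s$ is an algebra and $\sqrt\eps\|w\|_s\le1$, it follows that $\|\HH(w)(t)\|_{s-1}^2\ls1+[w]_{s,t}^2$. Thus, for some $C_1$ independent of $\eps$ and $w$,
\[
C_*\Big(\|v_R^{in}\|_s^2+\int_0^t\|\HH(w)\|_{s-1}^2\Big)\le C_1\Big(1+\int_0^t[w]_{s,\tau}^2\d\tau\Big).
\]
So (b) holds with $y(t)=C_1\exp(C_1t)$ for all $\eps<\eps_0:=\min(D,1/y(T))$.

\step{Step 3. Conclusion.}
Lemma \ref{fix} and \eqref{gbound} give a solution of \eqref{rem} on $[0,T]$ that satisfies \eqref{bound}. Any solution in $L^\infty_T(H^s_{x,\omega}\times H^s_x)$ has $w\in X^s$, by \eqref{veq} and \eqref{heat}, and then $g=g[w]$ by Lemma \ref{lin}. It therefore coincides with the solution constructed. This proves (1). Part (2) follows, since \eqref{SOK} and \eqref{rem} are equivalent when $f_R\in\Phi_0$. \qed

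\section{Failure of Existence for SOK-NS System}\label{s5}

We prove Proposition \ref{prop}. Components refer to an orthonormal basis $\e_1,\e_2,\e_3$ with $\e_3=\e$. For $\varphi\in C^\infty(\Sp)$ write $\av\varphi=\int\varphi f\d\omega$. Then \eqref{SOK} gives
\begin{equation}\label{mom}
\p_t\av\varphi+a\nabla_x\cdot\av{\omega\varphi}=\av{\nabla_\omega\varphi}\cdot F_f+E_\varphi+C_\varphi,
\end{equation}
where
\[
E_\varphi=\av{\nabla_\omega\varphi\cdot B(v)\omega}-v\cdot\nabla_x\av\varphi,\qquad
C_\varphi=\tfrac D\eps\av{\Delta_\omega\varphi+\kappa\,\Omega_f\cdot\nabla_\omega\varphi}.
\]
The term $C_\varphi$ is a smooth function of finitely many moments, and it vanishes at $f=M$.

\subsection{The constraint is not propagated}
Take $v_R^{in}=\chi(x)\,\e_1\times x$, where $\chi\in C_c^\infty$ is radial and equals $1$ on the unit ball. This field is divergence free. Suppose $f_R^{in}=0$ and $f_R\in\Phi_0$ on $[0,T]$. Then $j_f=c_1\e$ and $F_f=0$. The equations give $\p_tf,\p_tv\in L^\infty_TL^2$, so $f-M$ and $v$ are continuous in time with values in $H^1$. Letting $t\to0$ in \eqref{mom} with $\varphi=\omega$, we obtain
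\[
\int P_{\omega^\perp}B(v_R^{in})\omega\,M\d\omega=0 .
\]
On the unit ball $S(v_R^{in})=0$, so the left side equals $c_1A(v_R^{in})\e$, which has length $c_1>0$. This contradiction proves (1). \qed

\subsection{Instability without the constraint}
At high frequency the force $F_f$ acts like a pressure that keeps $\Omega_f$ fixed. The resulting dynamics has growing modes of Penrose type at profiles arbitrarily close to $M$. A similar mechanism makes the kinetic incompressible Euler equations ill-posed \cite{HN,B}. We detect the growth with one oscillating test function, in the spirit of Lax \cite{L}.

\step{Step 1. Unstable profiles near $M$.}
For $\alpha>0$ and $\operatorname{Im}\zeta>0$ put
\[
\xi=\e_1+\alpha\e_3,\qquad\mu=\alpha\zeta,\qquad
\varphi(\omega)=\frac{\omega_1}{\xi\cdot\omega-\mu}=1-\alpha\,\frac{\omega_3-\zeta}{\xi\cdot\omega-\mu}.
\]
We claim that there are arbitrarily small smooth real $Y\in\Phi_0$, with corresponding $\alpha,\zeta$, such that
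\begin{equation}\label{disp}
P_{\e^\perp}\int(M+Y)\nabla_\omega\varphi\d\omega=0 .
\end{equation}
The $\e_2$ component vanishes when $Y$ is even in $\omega_2$. The $\e_1$ component is $\alpha I(M+Y)$, where
\[
I(Y)=\int\nabla_\omega\cdot(YP_{\omega^\perp}\e_1)\,\frac{\omega_3-\zeta}{\xi\cdot\omega-\mu}\d\omega .
\]
Let $\alpha\to0$ and $\zeta\to\zeta_0\in\R$. Rotate $\xi$ onto the $\e_1$ axis and apply the Plemelj formula, with $(u-i0)^{-1}=\mathrm{p.v.}\,u^{-1}+i\pi\delta_0$. This shows that $I(Y)$ tends to
\[
I_0(Y)=\int\nabla_\omega\cdot(YP_{\omega^\perp}\e_1)\,\frac{\omega_3-\zeta_0}{\omega_1-i0}\d\omega
=\int Y\Big(\zeta_0+\frac{\omega_3-\zeta_0}{(\omega_1-i0)^2}\Big)\d\omega .
\]
Since $\nabla_\omega\cdot(MP_{\omega^\perp}\e_1)=-(2+\kappa\omega_3)\omega_1M$, we have
\[
I_0(M)=(2+\kappa c_1)\zeta_0-\int(2+\kappa\omega_3)\omega_3M\d\omega .
\]
Fix $\zeta_0$ so that this is zero. The polynomials $Y_1=\omega_1\omega_3$ and $Y_2=\omega_1^2\omega_3(3-7\omega_1^2)$ are even in $\omega_2$ and lie in $\Phi_0$. For $Y_2$ this uses $\int_{-1}^1u^2(1-u^2)(3-7u^2)\d u=0$. Moreover
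\[
I_0(Y_1)=\pi\int_{-1}^1\frac{1-u^2}{u-i0}\d u=i\pi^2,\qquad
I_0(Y_2)=\pi\int_{-1}^1(1-u^2)(3-7u^2)\d u=\frac{32\pi}{15}.
\]
These numbers form a real basis of $\mathbb C$. So for $(\alpha,\zeta)$ near $(0,\zeta_0)$ the equation $I(M+t_1Y_1+t_2Y_2)=0$ has a real solution $(t_1,t_2)$, which tends to zero. This proves the claim.

The function $\varphi$ is not affine in $\omega$, since an affine function vanishing on the circle $\omega_1=0$ is a multiple of $\omega_1$. Hence some smooth real $Z\in\Phi_0$ has $\int\varphi Z\d\omega\ne0$. With $\chi$ as above, consider the data
\[
f_N^{in}=M+\chi(x)\big(Y(\omega)+N^{-s}\cos(N\xi\cdot x)Z(\omega)\big),\qquad N\ge1 .
\]
Fix $Y,\alpha,\zeta$, and then $Z$, with $Y$ and $Z$ so small that $f_N^{in}>0$ and $\|f_N^{in}-M\|_{H^s}\le\delta$ for all $N$. Suppose that for every $N$ there is a solution satisfying \eqref{eta}. We may assume $T\le1$. Constants below are independent of $N$.

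\step{Step 2. The parabolic unknowns stay small.}
The fluid equation has zero data and a source bounded in $H^{s-1}$. So $\|v(t)\|_s\ls\sqrt t$ by \eqref{heat}. For small $\eta$ the current $j=j_f$ has $j_3\ge c_1/2$. For any fixed test function we then have
\begin{equation}\label{EC}
\|E_\varphi(t)\|_{s-1}\ls\sqrt t,\qquad\|C_\varphi(t)\|_s\ls1 .
\end{equation}
Write $j=j_3(\theta,1)$ with $\theta\in\R^2$. Then $\theta(0)=0$ and
\[
F_f=\nu k_0\frac{j_3}{|j|}P_{\Omega_f^\perp}\big(\Delta_x\theta+2\nabla_x\ln j_3\cdot\nabla_x\theta,\ 0\big).
\]
Equation \eqref{mom} with test function $\omega$ therefore gives
\[
\p_t\theta=\mathsf A\big(\Delta_x\theta+2\nabla_x\ln j_3\cdot\nabla_x\theta\big)+H,\qquad\|H(t)\|_{s-1}\ls1 .
\]
The matrix $\mathsf A$ is a smooth function of the moments of $f$ of order at most two, and this function does not involve $\eps$. At $f=M$ it equals $d\,\mathrm{Id}$, where $d=\nu k_0c_1^{-1}\int(1-\omega_1^2)M\d\omega>0$.

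Regard the coefficients as given and write the equation as $\p_t\theta-d\Delta_x\theta=\mathcal E\theta+H$. By \eqref{eta} and \eqref{prod0}--\eqref{moser},
\[
\|\mathcal E\vartheta\|_{k-1}\le C_0\eta\|\vartheta\|_{k+1}\qquad(k=1\text{ and }k=s),
\]
where $C_0$ depends only on $s$ and the coefficients of the model. Fix $\eta$ small, independently of $\eps,T,\delta$. By \eqref{heat}, this linear problem is then solved by a contraction both in $X^1$ and in $X^s$. Since $\theta\in L^\infty_TH^2\subset X^1$, it equals the solution in $X^s$, and $[\theta]_{s,t}^2\ls t$. Consequently
\begin{equation}\label{jF}
\|j_1(t)\|_s\ls\sqrt t,\qquad\int_0^t\|F_f\|_{s-1}\ls t .
\end{equation}

\step{Step 3. Growth of one moment.}
Take a nonzero smooth $\chi_1\ge0$ supported in the unit ball, and set
\[
\ell_N(u)=N^s\int\chi_1u\exp(-iN\xi\cdot x)\d x,\qquad y_N(t)=\ell_N(\av\varphi).
\]
Integration by parts gives $|\ell_N(u)|\ls N^{s-k}\|\chi_1u\|_k$ for integers $k\ge0$. In particular
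\begin{equation}\label{ybd}
\sup_{N,t}|y_N(t)|<\infty,\qquad y_N(0)\to y_*:=\frac12\int\chi_1\d x\int\varphi Z\d\omega\ne0 .
\end{equation}
Since $(\xi\cdot\omega)\varphi=\mu\varphi+\omega_1$, we also have
\[
\ell_N(\nabla_x\cdot\av{\omega\varphi})=iN\mu\,y_N+iN\ell_N(j_1)+O(1).
\]

Next, $\chi_1\av{\nabla_\omega\varphi}\cdot F_f=\mathbf c\cdot F_f$, where $\mathbf c=\chi_1P_{\Omega_f^\perp}\av{\nabla_\omega\varphi}$ is bounded in $H^s$. By \eqref{disp}, $\|\mathbf c(0)\|_0\ls N^{-s}$. By \eqref{mom}, $\p_t\mathbf c$ is bounded in $L^2$, because $F_f$ is. Interpolation gives $\|\mathbf c(t)\|_{s-1/4}\ls(N^{-s}+t)^{1/(4s)}$. Apply $\ell_N$ to \eqref{mom}, and use \eqref{EC}, \eqref{jF} and \eqref{prod} with $p=s-\frac14$:
\[
|y_N'+iaN\mu\,y_N|\ls1+N\sqrt t+N(N^{-s}+t)^{1/(4s)}\|F_f\|_{s-1}.
\]
Fix $\tau>0$. By \eqref{jF}, the integral of the right side over $[0,\tau/N]$ tends to zero as $N\to\infty$. Duhamel's formula then gives
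\[
|y_N(\tau/N)|\longrightarrow|y_*|\exp(a\tau\operatorname{Im}\mu).
\]
Since $a\operatorname{Im}\mu>0$, this contradicts \eqref{ybd} for large $\tau$. So some $f_N^{in}$ has the property stated in (2). \qed

\section{Conclusions}

Lemmas \ref{fix} and \ref{lin} give the local theory of SOH-NS and the uniform bound for the remainder system, with $m\ge s+1$ in place of $m>s+4$. Every solution of SOK-NS in the class of \cite{JLZ} is therefore unique and lies within $O(\sqrt\eps)$ of the hydrodynamic solution.

By Proposition \ref{prop}, this statement cannot be made unconditional for the stated Sobolev data. Nor does it single out the equation for $\Omega_0$, which entered Section \ref{s4} only through the regularity \eqref{reg}. The unstable term $F_f$ arises in \cite{DMVY} from truncating the Taylor expansion of a nonlocal interaction. The untruncated model is thus a natural setting for an unconditional limit, which we do not address here.

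\end{document}
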